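# A short proof of the existence and uniqueness theorem for valuation equations in stochastic volatility models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayraktar, Kardaras and Xing proved that the value of a European option in a stochastic volatility model is the smallest classical solution of the valuation equation. They also proved that it is the only one exactly when the payoff is strictly sublinear or the asset price is a martingale. We give a short proof of their full theorem, including reflecting volatility and the comparison principle, under weaker hypotheses. The hardest step, differentiability up to zero volatility, is reduced to a Taylor expansion at a hitting time. Minimality, uniqueness and comparison all follow from one inequality, which also identifies the largest solution.

## 1. Introduction

### 1.1 Setting

Let $W$ and $B$ be Brownian motions in a common filtration, with constant correlation $\rho\in(-1,1)$. Consider

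$$
dS_t=S_t\,b(Y_t)\,dW_t,\qquad dY_t=\mu(Y_t)\,dt+\sigma(Y_t)\,dB_t,\qquad (S_0,Y_0)=(x,y)\in[0,\infty)^2 .
$$

We assume throughout:

> **(H)** The functions $\mu,\sigma^2,b^2$ are locally Lipschitz on $[0,\infty)$, with $\sigma(0)=b(0)=0\le\mu(0)$ and $\sigma,b>0$ on $(0,\infty)$. The process $Y$ does not explode.

The standing assumptions of [BKX] imply (H). They also require Hölder continuous derivatives of $\mu,\sigma^2,b^2,b\sigma$, linear growth of $\mu$ and $\sigma$, and polynomial growth of $(b^2)'$.

A *payoff* is a continuous function $g:[0,\infty)\to[0,\infty)$ with $g(x)\le M(1+x)$ for some $M$. Fix a payoff $g$, and let $h$ be its least concave nondecreasing majorant. Put

$$
\eta=\limsup_{x\to\infty}\frac{g(x)}x,\qquad u(x,y,T)=\mathbb E\,g(S_T),\qquad \delta(x,y,T)=x-\mathbb E\,S_T .
$$

Since $S$ is a nonnegative local martingale, $\delta\ge0$. As in [BKX], "$S$ is a martingale" means that it is one from every starting point. This is equivalent to $\delta\equiv0$.

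The valuation equation is $\mathcal Av=0$, where

$$
\mathcal Av=\tfrac12b^2(y)x^2v_{xx}+\rho\, b(y)\sigma(y)x\,v_{xy}+\tfrac12\sigma^2(y)v_{yy}+\mu(y)v_y-v_T .
$$

We write

$$
D=[0,\infty)^3,\qquad D^\circ=(0,\infty)^3,\qquad D'=(0,\infty)\times[0,\infty)\times(0,\infty),
$$

and set $\mathcal R=C(D)\cap C^{2,2,1}(D^\circ)$ and $\tau_0=\inf\{t:Y_t=0\}$.

The following definitions are those of [BKX, Definitions 2.4 and 2.5]. Let $\mathfrak C$ be the set of $v\in\mathcal R$ such that

- $0\le v(x,y,T)\le h(x)$ on $D$, and $\mathcal Av=0$ on $D^\circ$;
- $v_y$ and $v_T$ exist and are continuous on $D'$;
- $\limsup_{y\downarrow0}b^2(y)|v_{xx}(x,y,T)|<\infty$ for all $x,T>0$.

Let $\overline{\mathfrak C}$ be the smallest set that contains $\mathfrak C$ and is closed under pointwise limits of sequences.

A *classical solution* is a function $v\in C(D)$ with $0\le v\le h$ and $v(x,y,0)=g(x)$ that meets the applicable requirement below.

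- **Case (A):** $\tau_0=\infty$ a.s. for every $y>0$. We require $v\in\mathcal R$ and $\mathcal Av=0$ on $D^\circ$.
- **Case (B):** zero is attainable and $\mu(0)=0$. We require the same, and also $v(x,0,T)=g(x)$.
- **Case (C):** zero is attainable and $\mu(0)>0$. We require $v\in\overline{\mathfrak C}$.

To define *supersolutions*, replace $\mathcal Av=0$ by $\mathcal Av\le0$, also in the definition of $\mathfrak C$, and replace "$=g(x)$" by "$\ge g(x)$". For *subsolutions*, reverse these two inequalities. Allowing an inequality at $y=0$ in Case (B) only strengthens the comparison principle below.

### 1.2 Results

**Theorem 1** ([BKX, Theorems 2.8 and 2.9], here under (H)).

1. *The function $u$ is a classical solution, and it is the smallest one.*
2. *If $\eta=0$, then $u$ is the only classical solution.*
3. *If $\eta>0$, then $u$ is the only classical solution if and only if $S$ is a martingale.*
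4. *Uniqueness holds if and only if $w\le v$ on $D$ for every subsolution $w$ and every supersolution $v$.*

We prove a sharper statement.

**Theorem 2.** *The functions $u$ and $\bar u:=u+\eta\delta$ are classical solutions. Every supersolution $v$ satisfies $v\ge u$, and every subsolution $w$ satisfies $w\le\bar u$.*

*Proof of Theorem 1 from Theorem 2.* A solution is both a subsolution and a supersolution, so part 1 follows. If $\eta\delta\equiv0$, then $w\le\bar u=u\le v$, so comparison and uniqueness both hold. Otherwise the solutions $u$ and $\bar u$ violate both. Finally, $\eta\delta\equiv0$ if and only if $\eta=0$ or $S$ is a martingale. ∎

### 1.3 Previous work and what is new

To my knowledge, the only previous proof of the full Theorem 1 is the one in [BKX]. Its hardest part is Case (C), for which it adapts, by reference, the boundary regularity proof of Ekström and Tysk [ET10]. That proof differentiates the equation in $y$, represents $u_y$ by means of an auxiliary diffusion, and applies rescaled Schauder estimates near $y=0$. Lombardo's recent treatment of the Heston model [L] follows a similar route.

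Other related results cover different settings. One-dimensional analogues are in [ET09, BX10, CHSZ]. Feehan, Gong and Song [FGS] prove Feynman–Kac formulas for solutions that are assumed smooth up to the degenerate boundary or that take Dirichlet data there. Bayraktar and Xing [BX26] prove a multifactor uniqueness criterion when the factor stays in an open domain, which corresponds to Case (A).

The main contribution here is the proof, in particular Lemma 5. The table shows what is replaced.

| Step | In [BKX] | Here |
|---|---|---|
| Continuity of $u$ at $y=0$ | Girsanov transform, explosion times of an auxiliary diffusion, monotonicity, Dini's theorem | Stop when $Y$ reaches $1$ (Lemma 4) |
| $u\in\overline{\mathfrak C}$ | Approximation of the payoff, then the proof in [ET10] | Average in $(\log x,T)$, then Taylor's formula (Lemma 5) |
| Itô's formula at $y=0$ | Tanaka's formula, continuity and moment bounds for local times | A smooth cutoff (Lemma 6) |
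| Uniqueness and comparison | Stochastic solutions, with separate arguments for $\eta=0$ and $\eta>0$ | Lemma 6 applied to $v$ and to $a+kx-w$ |

Two by-products are the weaker hypothesis (H), which allows for instance $b(y)=e^y-1$, and the fact that $\bar u$ is the largest subsolution.

Several ingredients are borrowed. The interior argument in Lemma 4 is the standard one, as in [JT, ET09, BKX]. The function $u+\eta\delta$ is the second solution used in [BKX], and a price of this form appears in Cox and Hobson [CH]. Mollifying along a boundary is a classical device in PDE. Dividing by an expected exit time, as we do in Lemma 5, is the idea behind Dynkin's characteristic operator.

## 2. Standard tools

Apart from basic stochastic calculus, we use only the textbook facts stated in this section.

**The diffusion.** The drift $\mu$ is locally Lipschitz and $\sigma$ is locally $\frac12$-Hölder. By the Yamada–Watanabe theorem, the equation for $Y$ has a pathwise unique nonnegative strong solution, and $(S,Y)$ is strong Markov [KS, Chapter 5]. If $\mu(0)=0$, then $Y$ and $S$ are constant after $\tau_0$. Also

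$$
S_t=x\exp\Big(\int_0^tb(Y_s)\,dW_s-\tfrac12\int_0^tb^2(Y_s)\,ds\Big). \tag{1}
$$

For a starting point $p=(x,y,T)\in D$, write

$$
X_t=(S_t,Y_t,T-t),\qquad 0\le t\le T .
$$

**Uniformly parabolic equations.** Let $Q=U\times(t_0,t_1)$, where $U$ is an open disc and $\overline Q\subset D^\circ$. On $\overline Q$ the operator $\mathcal A$ is uniformly parabolic with Lipschitz coefficients. Hence the following hold [F, Chapter 3, §4 and Theorem 15].

- **(P1)** Any continuous function on the parabolic boundary $(\partial U\times[t_0,t_1])\cup(U\times\{t_0\})$ extends to a function $w\in C(\overline Q)\cap C^{2,2,1}(Q)$ with $\mathcal Aw=0$ in $Q$.
- **(P2)** A pointwise limit of a uniformly bounded sequence of $C^{2,2,1}$ solutions of $\mathcal Aw=0$ in $Q$ is again such a solution.

We also need the familiar continuous dependence on the starting point, and we include its proof.

**Lemma 3.** *If $(x_n,y_n)\to(x,y)$, then the corresponding solutions $(S^n,Y^n)$ converge to $(S,Y)$ in probability, uniformly on bounded time intervals.*

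*Proof.* By pathwise uniqueness, $Y^n-Y$ never changes sign. So $\Delta=|Y^n-Y|$ is an Itô process with drift at most $|\mu(Y^n)-\mu(Y)|$.

Fix $N>y$ and $\varepsilon\in(0,1)$, and let $K$ be a Lipschitz constant for $\mu$ on $[0,N+1]$. The process $e^{-Kt}\Delta_t$, stopped when $Y\ge N$ or $\Delta\ge\varepsilon$, is a supermartingale. Therefore

$$
\mathbb P\Big(\sup_{s\le t}\Delta_s\ge\varepsilon\Big)\le \frac{e^{Kt}|y_n-y|}{\varepsilon}+\mathbb P\Big(\sup_{s\le t}Y_s\ge N\Big).
$$

Letting $n\to\infty$ and then $N\to\infty$ proves the claim for $Y^n$. Then $b(Y^n)\to b(Y)$ in the same sense, so both integrals in (1) converge in that sense too. ∎

## 3. Continuity and interior regularity

For a payoff $f$, let $u_f(p)=\mathbb Ef(S_T)$. If $f(x)\le M(1+x)$, then $u_f\le M(1+x)$. The strong Markov property gives

$$
u_f(p)=\mathbb E\,u_f(X_\tau)\qquad\text{for every stopping time }\tau\le T. \tag{2}
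$$

**Lemma 4.** *For every payoff $f$, we have $u_f\in\mathcal R$ and $\mathcal Au_f=0$ on $D^\circ$.*

*Proof.* **The interior.** Suppose first that $f$ is bounded. Then $u_f$ is continuous by Lemma 3. On a cylinder $Q$, let $w$ be the solution given by (P1) with boundary values $u_f$. For $p\in Q$, let $\tau$ be the exit time of $X$ from $Q$. Then $X_\tau$ lies on the parabolic boundary, so Itô's formula and (2) give

$$
w(p)=\mathbb Ew(X_\tau)=\mathbb Eu_f(X_\tau)=u_f(p).
$$

Thus $u_f$ is a $C^{2,2,1}$ solution in $D^\circ$. For general $f$, the same follows by applying (P2) to $u_{f\wedge n}\uparrow u_f$.

It remains to prove continuity at a boundary point $p=(x,y,T)$. Let $p_n=(x_n,y_n,T_n)\to p$, and let $X^n$ start from $p_n$.

**The faces $x=0$ and $T=0$.** Here $S_T=x$, so $\xi_n:=S^n_{T_n}\to x$ in probability. Since $\xi_n\ge0$ and $\mathbb E\xi_n\le x_n$,

$$
\mathbb E|\xi_n-x|\le x_n-x+2\,\mathbb E(x-\xi_n)^+\to0 .
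$$

So $(\xi_n)$ is uniformly integrable, and hence so is $(f(\xi_n))$. Therefore $u_f(p_n)\to f(x)=u_f(p)$.

**The face $y=0$, with $x,T>0$.** Put

$$
\tau=T\wedge\inf\{t:Y_t=1\},\qquad \tau_n=\tau\wedge T_n\wedge\inf\{t:S^n_t\ge S_t+1\}.
$$

By Lemma 3, $\tau_n\to\tau$ and $X^n_{\tau_n}\to X_\tau$ in probability. The point $X_\tau$ lies in $D^\circ$ or on the face $T=0$, where continuity of $u_f$ is already proved. For large $n$,

$$
0\le u_f(X^n_{\tau_n})\le M\Big(2+\sup_{t\le\tau}S_t\Big).
$$

The right side is integrable because $b(Y)$ is bounded on $[0,\tau]$. By (2) and dominated convergence,

$$
u_f(p_n)=\mathbb Eu_f(X^n_{\tau_n})\to\mathbb Eu_f(X_\tau)=u_f(p).\qquad∎
$$

## 4. Differentiability at zero volatility

Say that $v\in C(D)$ has the *mean value property* if $v(p)=\mathbb Ev(X_\tau)$ for every $p\in D$ and every stopping time $\tau\le T$ up to which $X$ stays in a fixed bounded set. The functions $u_f$ and the coordinate function $x$ have this property.

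Say that $v$ is *tangentially smooth* if all its derivatives in the variables $(x,T)$ exist and are continuous on $D'$.

Fix a smooth probability density $\kappa$ with compact support in $(0,1)^2$. For $v\in C(D)$ and $\varepsilon>0$, define

$$
v^\varepsilon(x,y,T)=\iint v\big(e^{-\varepsilon\alpha}x,\;y,\;T+\varepsilon\beta\big)\,\kappa(\alpha,\beta)\,d\alpha\,d\beta . \tag{3}
$$

Then $v^\varepsilon\in C(D)$, and $v^\varepsilon\to v$ pointwise as $\varepsilon\downarrow0$. Since (3) is a convolution in $(\log x,T)$, the function $v^\varepsilon$ is tangentially smooth. Each of the following properties passes from $v$ to $v^\varepsilon$.

- The bounds $v\ge0$ and $v\le h$. The second uses that $h$ is nondecreasing and $e^{-\varepsilon\alpha}\le1$.
- The mean value property. By (1), the process started from $(\lambda x,y,T+s)$ is $(\lambda S_t,Y_t,T+s-t)$, so Fubini's theorem applies.
- Membership of $\mathcal R$, and continuity of $v_y$ on $D'$, by differentiation under the integral.
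- For $v\in\mathcal R$, the relations $\mathcal Av=0$ and $\mathcal Av\le0$. Indeed, $\mathcal A$ commutes with dilations in $x$ and translations in $T$.

The next lemma shows that the derivative in $y$ needs no smoothing. The idea is that, near zero, $Y$ takes an expected time of about $(z-y)/\mu(0)$ to climb from $y$ to $z$. Meanwhile $S$ hardly moves, because $b(0)=0$. So an increment in $y$ can be traded for an increment in $T$.

**Lemma 5.** *Let $\mu(0)>0$. Suppose $v\in\mathcal R$ is tangentially smooth and has the mean value property. Then $v_y$ exists and is continuous on $D'$, and $v_T=\mu(0)v_y$ at $y=0$.*

*Proof.* Fix $p_0=(x_0,0,T_0)\in D'$. Let $p=(x,y,T)$ and $q=(x,z,T)$ with $0\le y<z$. We show that

$$
\frac{v(q)-v(p)}{z-y}\longrightarrow\frac{v_T(p_0)}{\mu(0)}\qquad\text{as }q\to p_0,\text{ uniformly in }y\in[0,z). \tag{4}
$$

This suffices. Taking $p=p_0$ gives $v_y(p_0)=v_T(p_0)/\mu(0)$, which is continuous along the boundary. Letting $y\uparrow z$ shows that $v_y(q)$ tends to the same value as $q\to p_0$ from the interior.

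Let $r=\frac13\min(x_0,T_0)$. Start $X$ from $p$, and put

$$
\tau=r\wedge\inf\{t:Y_t=z\ \text{ or }\ |S_t-x|=r\},\qquad R=(S_\tau-x)^2+\tau^2 .
$$

Then $\tau>0$ a.s. For $q$ close to $p_0$ we have $\mu\ge\mu(0)/2$ on $[0,z]$, and up to time $\tau$ the process $X$ stays in the compact box

$$
[x_0-2r,x_0+2r]\times[0,1]\times[T_0-2r,T_0+2r]\subset D' .
$$

Below, the constants in $O(\cdot)$ are deterministic and independent of $p$ and $q$, and $o(\cdot)$ refers to the limit in (4).

First we bound $\mathbb ER$. Itô's isometry and $b(0)=0$ give

$$
\mathbb E(S_\tau-x)^2=\mathbb E\int_0^\tau S_t^2\,b^2(Y_t)\,dt=o(\mathbb E\tau).
$$

The product rule for $t(z-Y_t)$ gives

$$
0\le\mathbb E\big[\tau(z-Y_\tau)\big]=\mathbb E\int_0^\tau\big(z-Y_t-t\mu(Y_t)\big)\,dt\le z\,\mathbb E\tau-\tfrac14\mu(0)\,\mathbb E[\tau^2] .
$$

Since $z\to0$, these two estimates yield

$$
\mathbb ER=o(\mathbb E\tau). \tag{5}
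$$

Next, we claim that

$$
v(X_\tau)=v(q)+v_x(q)(S_\tau-x)-v_T(q)\,\tau+O(R),\qquad Y_\tau=z+O(R). \tag{6}
$$

If $Y_\tau=z$, this is Taylor's formula in the variables $(x,T)$. If $Y_\tau\ne z$, then $R\ge r^2$, and (6) holds because all its other terms are bounded.

Now take expectations in (6). We have $\mathbb Ev(X_\tau)=v(p)$, $\mathbb ES_\tau=x$, and $\mathbb EY_\tau=y+\mathbb E\int_0^\tau\mu(Y_t)\,dt$. With (5), this gives

$$
v(q)-v(p)=\big(v_T(p_0)+o(1)\big)\,\mathbb E\tau,\qquad z-y=\big(\mu(0)+o(1)\big)\,\mathbb E\tau .
$$

Dividing proves (4). ∎

## 5. The supersolution inequality

**Lemma 6.** *Let $v\in\mathcal R$ satisfy $v\ge0$ and $\mathcal Av\le0$ on $D^\circ$, and let $p\in D^\circ$.*

*(a) We have $v(p)\ge\mathbb Ev(X_{T\wedge\tau_0})$.*

*(b) If $\mu(0)>0$ and $v_y$ is continuous on $D'$, then $v(p)\ge\mathbb Ev(X_T)$.*

*Proof.* (a) For large $m$, let $\tau$ be the exit time of $X$ from $[1/m,m]^3$. Itô's formula gives $v(p)\ge\mathbb Ev(X_\tau)$. As $m\to\infty$ we have $\tau\uparrow T\wedge\tau_0$, and Fatou's lemma gives the claim.

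(b) By Fatou's lemma it suffices to treat $v^\varepsilon$, so we may assume that $v$ is tangentially smooth. For large $m$, let $\tau$ be the exit time of $X$ from

$$
K=[1/m,m]\times[0,m]\times[1/m,m].
$$

As $m\to\infty$ we have $\tau\uparrow T$. So, by Fatou's lemma again, it suffices to show that $v(p)\ge\mathbb Ev(X_\tau)$. By (H), $\sigma^2$ and $b^2$, and hence $b\sigma$, are $O(y)$ on $K$.

First, $Y$ spends no time at zero. Indeed, Itô's formula gives

$$
\frac1n\,\mathbb E\big[e^{-nY_0}-e^{-nY_\tau}\big]=\mathbb E\int_0^\tau e^{-nY_t}\Big(\mu(Y_t)-\frac n2\sigma^2(Y_t)\Big)dt .
$$

The left side tends to $0$. The integrand is bounded uniformly in $n$ and tends to $\mu(0)\mathbf 1_{\{Y_t=0\}}$. Hence

$$
\mathbb E\int_0^\tau\mathbf 1_{\{Y_t=0\}}\,dt=0. \tag{7}
$$

Now choose a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put

$$
\chi_n(y)=\chi(ny),\qquad \phi(x,y,T)=v(x,0,T),\qquad v_n=\phi+\chi_n\,(v-\phi).
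$$

Then $v_n\in C^{2,2,1}(D')$, and $v_n\to v$ uniformly on $K$. Near $y=0$ we have $v_n=\phi$, and for $y>0$,

$$
\mathcal Av_n=\chi_n\,\mathcal Av+(1-\chi_n)\,\mathcal A\phi+\big(\mu\chi_n'+\tfrac12\sigma^2\chi_n''\big)(v-\phi)+\chi_n'\big(\sigma^2v_y+\rho\,b\sigma x\,(v_x-\phi_x)\big).
$$

The first term is nonpositive, and the others vanish for $y>2/n$. On $K\cap\{y\le2/n\}$:

- $\mathcal A\phi$, $v_y$ and $v_x-\phi_x$ are bounded;
- $\sigma^2$, $b\sigma$ and $v-\phi$ are $O(1/n)$;
- $\chi_n'=O(n)$ and $\chi_n''=O(n^2)$.

So $\mathcal Av_n\le C\,\mathbf 1_{\{y\le2/n\}}$ on $K$, with $C$ independent of $n$. By Itô's formula,

$$
\mathbb Ev_n(X_\tau)\le v_n(p)+C\,\mathbb E\int_0^\tau\mathbf 1_{\{Y_t\le2/n\}}\,dt .
$$

Let $n\to\infty$ and use (7). ∎

## 6. Proof of Theorem 2

**Step 1: $0\le u\le\bar u\le h$.** Only the last inequality needs proof. At $x=0$ we have $\bar u=g(0)\le h(0)$. For $x>0$, let $\ell(s)=h(x)+k(s-x)$ be a supporting line of $h$ at $x$. Since $\ell\ge h\ge g$, we have $k\ge\eta$. Therefore

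$$
u(p)\le\mathbb E\,\ell(S_T)=h(x)-k\,\delta(p)\le h(x)-\eta\,\delta(p).
$$

**Step 2: $u$ and $\bar u$ are classical solutions.** Let $v$ be either $u=u_g$ or $\bar u=u_g+\eta\,(x-u_{\mathrm{id}})$, where $\mathrm{id}(x)=x$. Then $v(x,y,0)=g(x)$, and $v$ has the mean value property. By Lemma 4, $v\in\mathcal R$ and $\mathcal Av=0$. Together with Step 1, this settles Case (A).

In Case (B), $S$ is constant when $y=0$, so also $v(x,0,T)=g(x)$.

In Case (C), consider $v^\varepsilon$. It lies in $\mathcal R$ and satisfies $\mathcal Av^\varepsilon=0$ and $0\le v^\varepsilon\le h$. The derivatives $v^\varepsilon_T$ and $v^\varepsilon_{xx}$ are continuous on $D'$ by tangential smoothness, and $v^\varepsilon_y$ is continuous on $D'$ by Lemma 5. So $v^\varepsilon\in\mathfrak C$, and $v=\lim_n v^{1/n}\in\overline{\mathfrak C}$.

**Step 3: the two bounds.** Let $v$ be a supersolution, $w$ a subsolution, and $p\in D^\circ$. Put $\theta=T\wedge\tau_0$ in Cases (A) and (B), and $\theta=T$ in Case (C). In every case $S_\theta=S_T$. The initial and boundary inequalities give

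$$
w(X_\theta)\le g(S_T)\le v(X_\theta). \tag{8}
$$

We claim that

$$
v(p)\ge\mathbb Ev(X_\theta),\qquad w(p)\le\mathbb Ew(X_\theta)+\eta\,\delta(p). \tag{9}
$$

In Case (C), assume for the moment that $v$ and $w$ belong to the supersolution and subsolution versions of $\mathfrak C$ itself, rather than to their closures.

The first inequality in (9) is then Lemma 6. For the second, let $k>\eta$, and choose $a\ge0$ with $g(s)\le a+ks$ for all $s\ge0$. By minimality, $h(s)\le a+ks$ as well. So $a+kx-w$ is nonnegative, and $\mathcal A(a+kx-w)=-\mathcal Aw\le0$. Lemma 6 gives

$$
a+kx-w(p)\ge a+k\,\mathbb ES_T-\mathbb Ew(X_\theta).
$$

That is, $w(p)\le\mathbb Ew(X_\theta)+k\,\delta(p)$. Now let $k\downarrow\eta$.

To remove the extra assumption in Case (C), note that $\mathbb Eh(S_T)<\infty$. By dominated convergence, the Borel functions between $0$ and $h$ that satisfy a given inequality in (9) form a set closed under pointwise limits of sequences. So each inequality extends from its version of $\mathfrak C$ to the closure.

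Combining (8) and (9) gives $v\ge u$ and $w\le u+\eta\delta$ on $D^\circ$. By continuity, both hold on $D$. This proves Theorem 2, and with it Theorem 1. ∎

**Remark.** Part 3 of Theorem 1 remains true if the martingale property is tested from one starting point $x_0,y_0>0$ on one interval $[0,T_0]$ with $T_0>0$. The argument is that of [BKX, Proposition 3.3]. By Lemma 4, $\delta$ is a nonnegative solution of $\mathcal A\delta=0$. If $\delta(x_0,y_0,T_0)=0$, the strong maximum principle [F, Chapter 2] and continuity give $\delta=0$ whenever $T\le T_0$. The Markov property then gives $\mathbb ES_{t+s}=\mathbb ES_t$ for all $t\ge0$ and $s\le T_0$, so $\delta\equiv0$.

## References

[BKX] E. Bayraktar, C. Kardaras and H. Xing, Valuation equations for stochastic volatility models, *SIAM J. Financial Math.* 3 (2012), 351–373. Statement numbers refer to arXiv:1004.3299.

[BX10] E. Bayraktar and H. Xing, On the uniqueness of classical solutions of Cauchy problems, *Proc. Amer. Math. Soc.* 138 (2010), 2061–2064.

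[BX26] E. Bayraktar and H. Xing, Necessary and sufficient conditions for the martingale property of stochastic exponentials driven by multi-dimensional diffusions, arXiv:2611.07083.

[CH] A. M. G. Cox and D. G. Hobson, Local martingales, bubbles and option prices, *Finance Stoch.* 9 (2005), 477–492.

[CHSZ] X. Chen, Y.-J. Huang, Q. Song and C. Zhu, The stochastic solution to a Cauchy problem for degenerate parabolic equations, arXiv:1309.0046.

[ET09] E. Ekström and J. Tysk, Bubbles, convexity and the Black–Scholes equation, *Ann. Appl. Probab.* 19 (2009), 1369–1384.

[ET10] E. Ekström and J. Tysk, The Black–Scholes equation in stochastic volatility models, *J. Math. Anal. Appl.* 368 (2010), 498–507.

[F] A. Friedman, *Partial Differential Equations of Parabolic Type*, Prentice-Hall, 1964.

[FGS] P. M. N. Feehan, R. Gong and J. Song, Feynman–Kac formulas for solutions to degenerate elliptic and parabolic boundary-value and obstacle problems with Dirichlet boundary conditions, arXiv:1509.03864.

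[JT] S. Janson and J. Tysk, Feynman–Kac formulas for Black–Scholes-type operators, *Bull. London Math. Soc.* 38 (2006), 269–282.

[KS] I. Karatzas and S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.

[L] E. Lombardo, Some PDE results in Heston model with applications, arXiv:2504.19859.
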